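\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\CG}{\mathfrak{C}}
\newcommand{\DG}{\mathfrak{D}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\ka}{\Bbbk}
\newcommand{\kka}{\overline{\Bbbk}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Quotients of conic bundles via norms and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

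\begin{document}

\begin{abstract}
Let $\ka$ be a field of characteristic zero containing a non-square. A.\,Trepalin showed that for many finite groups $G \subset \PGL_2(\ka)$ the $G$-quotients of $\ka$-rational conic bundles are $\ka$-birationally unbounded. We give a short proof which uses no minimal models, no birational rigidity and no classification of finite subgroups of $\PGL_2$. We treat separately the cyclic group of order $4$, for which the original statement needs a correction. We also give a short proof of Trepalin's reduction of arbitrary quotients of $\ka$-rational conic bundles to quotients by cyclic or dihedral $2$-groups, $\AG_4$, $\SG_4$ and $\AG_5$.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act by $\ka$-automorphisms on the field of rational functions in two variables over a field $\ka$ of characteristic zero. For algebraically closed $\ka$ the field of invariants is purely transcendental, by Castelnuovo's theorem. Over other fields this can fail, and one may ask how many fields of invariants there are.

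Geometrically, the question is about the $\ka$-birational types of quotients $X/G$ of $\ka$-rational surfaces. By the work of Manin and Iskovskikh \cite{Man67}, \cite{Isk79} one may take for $X$ a del Pezzo surface or a conic bundle. Trepalin studied both cases (see \cite{Tr19} and \cite{Tr16}) and found that the quotients of conic bundles are unbounded in the following sense.

\begin{definition}[{cf. \cite[Definition 1.7]{Tr16}}]
\label{bounded}
A class of surfaces is \textit{$\ka$-birationally bounded} if, for some morphism $\mathcal{X} \rightarrow \mathcal{S}$ of $\ka$-schemes of finite type, each surface of the class is $\ka$-birational to the fibre over a $\ka$-point of $\mathcal{S}$. Otherwise the class is \textit{$\ka$-birationally unbounded}.
\end{definition}

The fibres are called geometric in \cite{Tr16}. Since the equivalence is over $\ka$, we take this to mean fibres over $\ka$-points; over $\kka$ all surfaces in question are rational.

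A \textit{$G$-quotient} of a conic bundle is its quotient by a faithful action of the abstract group $G$ preserving the fibration. A field is \textit{Pythagorean} if every sum of two squares in it is a square. Our aim is a simple proof of the main theorem of \cite{Tr16}.

\begin{theorem}[{cf. \cite[Theorem 1.8]{Tr16}}]
\label{list}
Assume that $\ka$ contains a non-square. Let $G$ be a finite subgroup of $\PGL_2(\ka)$ for which one of the following holds:
\begin{itemize}
\item $G \cong \CG_{2m}$ and $\xi_m \in \ka$; if $m = 2$, then in addition $\ka$ or some finite extension of $\ka$ is not Pythagorean;
\item $G \cong \DG_{2m}$ and $\cos \frac{2\pi}{m} \in \ka$;
\item $G \cong \AG_4$ and $\sqrt{-1} \in \ka$;
\item $G \cong \SG_4$, and $\sqrt{-1} \in \ka$ or $\sqrt{-2} \in \ka$;
\item $G \cong \AG_5$ and $\sqrt{-1}, \sqrt{5} \in \ka$.
\end{itemize}
Then the $G$-quotients of $\ka$-rational conic bundles form a $\ka$-birationally unbounded class.
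\end{theorem}

The extra condition for $m = 2$ is absent from \cite{Tr16}, where the proof for $\CG_4$ uses $\sqrt{-1} \in \ka$. In that situation the condition holds automatically (Lemma \ref{ordered}). The next proposition shows that it is necessary. Thus Theorem \ref{list} includes every case in which the original statement is true.

\begin{proposition}
\label{four}
(i) If some finite extension of $\ka$ is not Pythagorean, then the $\CG_4$-quotients of $\ka$-rational conic bundles are $\ka$-birationally unbounded.

(ii) If all finite extensions of $\ka$ are Pythagorean, for instance if $\ka = \mathbb{R}$, then all these quotients are $\ka$-rational.
\end{proposition}

All other cases of Theorem \ref{list}, and also the case of $\CG_4$ with $\sqrt{-1} \in \ka$, follow from one statement.

\begin{theorem}
\label{main}
Assume that $\ka$ contains a non-square, and let $G \subset \PGL_2(\ka)$ be a finite group of even order. If $G$ is cyclic and $|G| > 2$, assume also that $\ka$ is not Pythagorean. Then the $G$-quotients of $\ka$-rational conic bundles form a $\ka$-birationally unbounded class.
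\end{theorem}

\begin{corollary}[{cf. \cite[Corollary 1.10]{Tr16}}]
\label{cremona}
For $\ka$ and $G$ as in Theorem \ref{list} or Theorem \ref{main}, the subgroups of $\operatorname{Bir} \Pro^2_{\ka}$ isomorphic to $G$ fall into infinitely many conjugacy classes.
\end{corollary}

The proof in \cite{Tr16} starts from explicit matrices for each group and passes to an equivariant minimal model of a singular hypersurface. It then applies Iskovskikh's rationality criterion, his rigidity theorem \cite[Theorem 1.6]{Isk67} and a count of parameters. Our proof of Theorem \ref{main} replaces all this by two observations about the surface
$$
y^2 - uz^2 = f(s), \qquad \text{where } \ka(s) = \ka(t)^G.
$$
First, a product over $G$ gives a polynomial $f$ with many roots in $\ka$ which is visibly a norm from $\ka(\sqrt{u})(t)$, so the surface is a $G$-quotient of a conic bundle with a section. Second, all but two of these roots give independent divisor classes on \textit{every} smooth projective model, so no birational maps have to be studied. Apart from textbook facts on surfaces and their families, the only input is Witt's theorem on function fields of conics.

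Both observations have precedents. Our surfaces are essentially those of \cite[Example 6.1]{Tr16}, and the idea of letting an involution move the singular fibres as Galois conjugation does is Trepalin's. For $\ka = \mathbb{R}$ and $|G| = 2$ they were studied further in \cite{CMYZ}. Splitting a conic by a rational base change is the usual way to prove unirationality (see e.g. \cite{Yan92}), and removing norm factors from $f$ is standard (see e.g. \cite[Section 1.1]{Yam13}). The second observation is a direct version of the classical computation of Manin's invariant $H^1(\ka, \Pic)$ for conic bundles (see \cite{Man74}, \cite{Yam13} and \cite[Corollary 11.3.5]{CTS21}). Our contribution is to combine these ideas into a short proof of unboundedness.

The same tools give the structure theorem of \cite{Tr16}. Here we do use equivariant minimal models and the rationality criterion, as Trepalin does. However, his analysis of singular fibres and quotient singularities in \cite[Sections 4 and 5]{Tr16} is replaced by Witt's theorem and one formula for residues.

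\begin{theorem}[{\cite[Theorem 1.3]{Tr16}}]
\label{reduction}
Every quotient of a $\ka$-rational surface by a finite group is $\ka$-birational to a quotient $X'/G'$ with $X'$ $\ka$-rational and $G'$ finite, where either $X'$ is a del Pezzo surface, or $X'$ is a conic bundle and $G'$ is one of the groups $\CG_{2^r}$, $\DG_{2^r}$, $\AG_4$, $\SG_4$, $\AG_5$, acting faithfully on the base.
\end{theorem}

We do not revisit the other results of \cite{Tr16}, such as its Theorems 1.4 and 4.1 or the count of moduli in its Proposition 6.2.

The paper is arranged in the following way.

Section 2 collects the facts on conics, fields and bounded families that we need.

In Section 3 we bound from below the Picard number of any model of certain conic bundles.

In Section 4 we construct the examples and prove Theorem \ref{main}.

In Section 5 we prove Theorem \ref{reduction}.

In Section 6 we prove Proposition \ref{four}, and deduce Theorem \ref{list} and Corollary~\ref{cremona}.

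Our notation is as follows.

\begin{itemize}
\item $\ka$ is a field of characteristic zero with algebraic closure $\kka$, and $\overline{V} = V \otimes \kka$;
\item $\CG_n$ and $\DG_n$ are the cyclic and dihedral groups of order $n$;
\item $\SG_n$ and $\AG_n$ are the symmetric and alternating groups on $n$ letters;
\item $\xi_m$ is a primitive $m$-th root of unity;
\item $K_V$ is the canonical class of a smooth surface $V$;
\item for a quadratic extension $L = \ka(\sqrt{u})$, the letter $\sigma$ stands for its nontrivial automorphism, which also acts on points, functions and divisors over $L$.
\end{itemize}

\section{Preliminaries}

In this section we recall some standard material. A \textit{conic bundle} is a smooth projective surface with a morphism to $\Pro^1_{\ka}$ whose fibres are reduced plane conics.

A \textit{conic} over a field $K$ of characteristic zero will mean a smooth projective geometrically integral curve $C$ of genus zero. It has an affine equation $y^2 - az^2 = b$ with $a, b \in K^*$. It is determined up to isomorphism by the quaternion class $[C] = (a,b) \in \Br K$. This class is zero if and only if $C(K) \ne \varnothing$, that is, $C \cong \Pro^1_K$ (see \cite[Chapter 1]{GS06}).

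\begin{theorem}[{Witt, see \cite[Theorem 5.4.1]{GS06}}]
\label{witt}
For a conic $C$ over $K$ the kernel of $\Br K \rightarrow \Br K(C)$ is $\{0, [C]\}$.
\end{theorem}

Let $q$ be a closed point of $\Pro^1_{\ka}$ with valuation $v$. The \textit{residue} at $q$ of a quaternion class over $\ka(\Pro^1)$ is
\begin{equation}
\label{residue}
\partial_q (a,b) = \left( (-1)^{v(a)v(b)} a^{v(b)} b^{-v(a)} \right)(q) \in \ka(q)^* / \ka(q)^{*2}.
\end{equation}
It depends only on the class $(a,b)$ (see \cite[Section 1.4]{CTS21}).

\begin{lemma}
\label{ordered}
A Pythagorean field of characteristic zero containing a non-square can be ordered.
\end{lemma}

\begin{proof}
Otherwise $-1$ is a sum of squares by the Artin--Schreier theorem, hence a square. Then every element $a = \left(\frac{a+1}{2}\right)^2 - \left(\frac{a-1}{2}\right)^2$ is a sum of two squares, hence a square.
\end{proof}

\begin{lemma}
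\label{family}
For a $\ka$-birationally bounded class of geometrically integral surfaces there is an integer $N$ such that each member is $\ka$-birational to a smooth projective surface $V$ with $K_V^2 \geqslant N$.
\end{lemma}

\begin{proof}
Let $\mathcal{X} \rightarrow \mathcal{S}$ be as in Definition \ref{bounded}. By Noetherian induction we may assume that $\mathcal{S}$ is integral, and it is enough to treat the fibres over a nonempty open subset. We may also assume that $\mathcal{X}$ is reduced. We use the usual constructibility and spreading out results \cite[\S\S 8, 9, 17.7]{EGA}.

If the generic fibre is not geometrically irreducible of dimension $2$, then neither are the fibres over some nonempty open subset, and there is nothing to prove. Otherwise, by resolution of singularities, the generic fibre is birational to a smooth projective surface over $\ka(\mathcal{S})$. After shrinking $\mathcal{S}$ we get a smooth projective family $\mathcal{V} \rightarrow \mathcal{S}$ and an $\mathcal{S}$-isomorphism between open subsets of $\mathcal{X}$ and $\mathcal{V}$ which are dense in each fibre. It remains to note that $K^2$ is the same for all fibres of $\mathcal{V} \rightarrow \mathcal{S}$.
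\end{proof}

\section{The Picard group}

In this section we prove the inequality which takes the place of birational rigidity. Theorem \ref{main} needs only the case $d = u$; the general case is used in Section 6.

\begin{proposition}
\label{picard}
Let $u \in \ka$ be a non-square and $d, f \in \ka[s]$. Assume that $f$ has distinct simple roots $s_1, \ldots, s_n \in \ka$, $n \geqslant 3$, such that $d(s_i) \in u\,\ka^{*2}$ for all $i$. Then
$$
K_V^2 \leqslant 12 - n
$$
for every smooth projective surface $V$ which is $\ka$-birational to $y^2 - d(s)z^2 = f(s)$.
\end{proposition}

\begin{proof}
Put $L = \ka(\sqrt{u})$. The surface $\overline{V}$ is rational by Tsen's theorem, so $\Pic \overline{V}$ is free of rank $10 - K_V^2$. Thus it is enough to find $n - 2$ independent elements in its subgroup $\Pic V_L$. Consider the functions
$$
\varphi_i = \frac{s - s_i}{s - s_n}, \qquad 1 \leqslant i \leqslant n - 2.
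$$

Let $E \subset V$ be a prime divisor whose valuation $v$ is odd on $\varphi_i$. Then $v(s) \geqslant 0$, since otherwise $v(\varphi_i) = 0$. So $v(s - s_j)$ is positive and odd for $j = i$ or $j = n$. Hence $v(f)$ is odd, and $d$ restricts to the constant $d(s_j)$ on $E$. If $u$ were not a square in $\ka(E)$, we would have
$$
v(f) = v(y^2 - dz^2) = 2 \min \left( v(y), v(z) \right).
$$
Therefore $u$ is a square in $\ka(E)$, and $E_L$ is a sum of two conjugate components. Every other component of $\dv \varphi_i$ has even multiplicity. So on $V_L$ we can write
$$
\dv \varphi_i = D_i + \sigma D_i.
$$

Suppose that the classes of the $D_i$ are dependent. As $\Pic V_L$ has no torsion, there is then a relation $\sum m_i D_i = \dv \psi$ in which some coefficient $m_l$ is odd. Adding the conjugate relation gives
$$
\psi \cdot \sigma\psi = \varphi, \qquad \text{where } \varphi = c \prod \varphi_i^{m_i} \text{ for some } c \in \ka^*.
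$$
Thus the class $(u, \varphi) \in \Br \ka(s)$ vanishes over $\ka(V)$. By Theorem \ref{witt} it equals $0$ or $(d,f)$. It is not $0$, because its residue at $s_l$ is $u$. It is not $(d,f)$, because its residue at $s_{n-1}$ is trivial, while that of $(d,f)$ is $u$. Hence the classes of the $D_i$ are independent.
\end{proof}

\section{Involutions and examples}

In this section $\ka$ and $G$ are as in Theorem \ref{main}, and $t$ is a coordinate on $\Pro^1_{\ka}$. If $|G| = 2$, we let $G$ act by $t \mapsto -t$. For a quadratic extension $L$ of $\ka$ the group $G$ acts $L$-linearly on $L(t)$, and this action commutes with $\sigma$.

\begin{lemma}
\label{coordinate}
There exist a quadratic extension $L = \ka(\sqrt{u})$, an involution $g \in G$ and a coordinate $x$ on $\Pro^1_L$ such that $g(x) = \sigma(x)$.
\end{lemma}

\begin{proof}
If $G$ contains $t \mapsto -t$, take any non-square $u$ and $x = t\sqrt{u}$. This covers the case $|G| = 2$.

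In general it is enough to find an involution $g \in G$ which swaps two distinct conjugate points $\lambda$, $\sigma\lambda$ over some $L$. Indeed, choose $t$ so that $g$ swaps $0$ and $\infty$. Then $g(t) = a/t$ with $a = \lambda \cdot \sigma\lambda$, and for
$$
x = \sqrt{u}\, \frac{t - \lambda}{t + \lambda} \qquad \text{we get} \qquad g(x) = \sqrt{u}\, \frac{\sigma\lambda - t}{\sigma\lambda + t} = \sigma(x).
$$

Suppose that $\ka$ is not Pythagorean. Write any involution of $G$ as $t \mapsto a/t$. There is $c \in \ka$ for which $c^2 - a$ is a non-square. Otherwise $-a = b^2$ with $b \ne 0$, and all elements $c^2 + b^2$ are squares, so $\ka$ is Pythagorean. Take $\lambda = c + \sqrt{c^2 - a}$.

Suppose that $\ka$ is Pythagorean and $|G| > 2$, so that $G$ is not cyclic. Order $\ka$ by Lemma \ref{ordered}, and represent each $h \in G$ by a matrix $A_h$. The positive definite binary form
$$
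w \mapsto \sum_{h \in G} \frac{\| A_h w \|^2}{\left| \det A_h \right|}, \qquad \text{where } \|(w_1, w_2)\|^2 = w_1^2 + w_2^2,
$$
is $G$-invariant up to scalars. So $G$ permutes its two zeros, which are conjugate over a quadratic extension. If $G$ fixed both, it would embed in $\kka^*$ and be cyclic. Hence some $g \in G$ swaps them, and an automorphism of $\Pro^1$ which swaps two points is an involution.
\end{proof}

Fix such $L$, $g$ and $x$, and let $\pi: \Pro^1_{\ka} \rightarrow \Pro^1_{\ka}/G$ be the quotient map.

\begin{lemma}
\label{norm}
For every $n \geqslant 1$ there exist a generator $s$ of the field $\ka(t)^G$ and a polynomial $f \in \ka[s]$ of degree $n$ such that

(i) $f$ has $n$ distinct roots in $\ka$, none of which is a branch point of $\pi$;

(ii) $f = Q \cdot \sigma Q$ for some $Q \in L(t)$.
\end{lemma}

\begin{proof}
Let $R \subset G$ be a set of representatives of the cosets $h\langle g \rangle$. For $c \in \ka$ put
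$$
F_c = \prod_{h \in G} h(x - c), \qquad Q_c = \prod_{h \in R} h(x - c).
$$
Since $g(x - c) = \sigma(x - c)$, we have $F_c = Q_c \cdot \sigma Q_c$. So $F_c$ is invariant under both $\sigma$ and $G$, that is, $F_c \in \ka(t)^G$.

Let $p_c$ and $p_{\infty}$ be the zero and the pole of $x - c$. The function $F_c$ is the norm of $x - c$ along $\pi$, so its divisor on $\Pro^1_L/G$ is $\pi(p_c) - \pi(p_{\infty})$. As $\ka$ is infinite, we can choose $c_1, \ldots, c_n \in \ka$ so that the points $\pi(p_{c_i})$ differ from each other, from $\pi(p_{\infty})$ and from the branch points. Then $s = F_{c_1}$ has degree one on $\Pro^1_{\ka}/G$, so $\ka(t)^G = \ka(s)$. All the $F_{c_i}$ have the same simple pole, so they are linear polynomials in $\ka[s]$. Take $f = \prod F_{c_i}$ and $Q = \prod Q_{c_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n \geqslant 4$ be even, and take $s$, $f$ and $Q$ from Lemma~\ref{norm}. Glue the two surfaces
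$$
y^2 - uz^2 = f(s)\, w^2 \qquad \text{and} \qquad y^2 - uz^2 = \tilde{s}^{\,n} f(1/\tilde{s})\, \tilde{w}^2
$$
in $\Pro^2_{\ka} \times \mathbb{A}^1_{\ka}$ by $\tilde{s} = 1/s$, $\tilde{w} = s^{n/2} w$. Since $f$ has simple roots, the result is a conic bundle $Y_n \rightarrow \Pro^1_{\ka}/G$, with singular fibres only over these roots. Let $X_n \rightarrow \Pro^1_{\ka}$ be its base change by $\pi$. The surface $X_n$ is smooth, because $\pi$ is \'etale over the roots of $f$. So $X_n$ is a conic bundle with a faithful action of $G$, and $X_n/G = Y_n$.

Write $Q = y_0 + z_0\sqrt{u}$ with $y_0, z_0 \in \ka(t)$. Then $y_0^2 - uz_0^2 = f$. Thus the generic fibre of $X_n$ has a $\ka(t)$-point, and $X_n$ is $\ka$-rational.

By Proposition \ref{picard} every smooth projective model $V$ of $Y_n$ has $K_V^2 \leqslant 12 - n$. By Lemma \ref{family} no $\ka$-birationally bounded class contains all the $Y_n$.
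\end{proof}

\section{Reduction of the group}

In this section we prove Theorem \ref{reduction}. We need two classical results. The first follows from equivariant resolution and the equivariant minimal model program, which in part (ii) is run over the base.

\begin{theorem}[{see \cite{Man67}, \cite{Isk79}, \cite{Pr21}}]
\label{models}
Let $G$ be a finite group of $\ka$-automorphisms of the function field $M$ of a $\ka$-rational surface.

(i) The group $G$ acts biregularly on a model of $M$ which is a del Pezzo surface or a $G$-equivariant conic bundle.

(ii) If $M = K(C)$ for a conic $C$ over $K = \ka(t)$ and $G$ preserves $K$, then this model can be chosen to be a $G$-equivariant conic bundle whose base has function field $K$.
\end{theorem}

For a conic $C$ over $\ka(t)$ let $\delta(C)$ be the sum of the degrees of the closed points $q \in \Pro^1_{\ka}$ with $\partial_q [C] \ne 1$. This is the number of geometric singular fibres of a relatively minimal conic bundle with generic fibre $C$. Indeed, near $q$ such a bundle has an equation $y^2 - az^2 = bw^2$ with $v(a) = 0$ and $v(b) \in \{0, 1\}$, and for $v(b) = 1$ minimality means that $a(q)$ is a non-square. So the rationality criterion takes the following form.

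\begin{theorem}[{Iskovskikh, see \cite{Isk79} and \cite[Chapter 4]{Isk96}}]
\label{criterion}
A smooth projective surface with function field $\ka(t)(C)$ is $\ka$-rational if and only if it has a $\ka$-point and $\delta(C) \leqslant 3$.
\end{theorem}

In the next two lemmas a finite group $H$ acts faithfully on a $\ka$-rational conic bundle $X \rightarrow B$, preserving the fibration. We put $K = \ka(B)$ and $K_0 = K^H$, and denote the generic fibre by $C$. Note that $B/H \cong \Pro^1_{\ka}$ by L\"uroth's theorem.

\begin{lemma}
\label{descent}
There is a conic $C_0$ over $K_0$ such that $\ka(X)^H = K_0(C_0)$ and $\delta(C_0 \otimes K) \leqslant 3$. If $\delta(C_0) \leqslant 3$, then $X/H$ is $\ka$-rational.
\end{lemma}

\begin{proof}
Let $H_F$ be the kernel of the action on $B$. The curve $C' = C/H_F$ has genus zero, so it is a conic over $K$. It has a $K(C)$-point, so $[C'] \in \{0, [C]\}$ by Theorem \ref{witt}. Hence $\delta(C') \leqslant \delta(C) \leqslant 3$ by Theorem \ref{criterion}.

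The group $H/H_F = \Gal(K/K_0)$ acts semilinearly on $K(C')$. By Galois descent $K(C') = \ka(X)^H \otimes_{K_0} K$. So $\ka(X)^H$ is the function field of a conic $C_0$ over $K_0$ with $C_0 \otimes K \cong C'$. The last assertion follows from Theorem \ref{criterion}, as $\ka$-points are dense in $X$ and therefore in any model of $X/H$.
\end{proof}

\begin{lemma}
\label{odd}
Assume that over each closed point $q \in B/H$ with $\partial_q[C_0] \ne 1$ there is a point $p \in B$ whose ramification index $e$ and residue degree are both odd. Then $X/H$ is $\ka$-rational. In particular, this is so if $[K : K_0]$ is odd.
\end{lemma}

\begin{proof}
By \eqref{residue} one has $\partial_p [C_0 \otimes K] = \left( \partial_q [C_0] \right)^e$ in $\ka(p)^*/\ka(p)^{*2}$. This class is nontrivial, since a non-square remains a non-square in an extension of odd degree. Therefore $\delta(C_0) \leqslant \delta(C_0 \otimes K) \leqslant 3$, and Lemma \ref{descent} applies. Finally, $K/K_0$ is Galois, so all ramification indices and residue degrees divide $[K : K_0]$.
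\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
By Theorem \ref{models}(i) it is enough to consider $X/G$ for a $\ka$-rational $G$-equivariant conic bundle $X \rightarrow B$. By Klein's classification the image $G_B$ of $G$ in $\Aut(B) \cong \PGL_2(\ka)$ is cyclic, dihedral, $\AG_4$, $\SG_4$ or $\AG_5$. Let $H \subset G$ be the preimage of the largest normal subgroup of odd order in $G_B$. Then $G' = G/H$ is one of the listed groups, and it acts faithfully on $B/H$.

The field $\ka(X)^H = K_0(C_0)$ is purely transcendental over $\ka$ by Lemma \ref{odd}. By Theorem \ref{models}(ii) it is the function field of a $G'$-equivariant conic bundle $X' \rightarrow B/H$, and $\ka(X')^{G'} = \ka(X)^G$.
\end{proof}

\section{The cyclic group of order four}

In this section we deal with the group $\CG_4$ over an arbitrary field of characteristic zero, and then collect the cases of Theorem \ref{list}.

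\begin{proof}[Proof of Proposition \ref{four}]
(i) Let $G \cong \CG_4$ be generated by $t \mapsto \frac{1+t}{1-t}$, and put
$$
w = \tfrac{1}{2}\left( t - t^{-1} \right), \qquad s = \tfrac{1}{2}\left( w - w^{-1} \right).
$$
The generator sends $w$ to $-w^{-1}$. So $s$ is an invariant of degree $4$, and $\ka(t)^G = \ka(s)$. The polynomial $d = s^2 + 1 = \frac{1}{4}\left( w + w^{-1} \right)^2$ is a square in $\ka(t)$. Hence for any nonzero $f \in \ka[s]$ the conic $C$ given by $y^2 - dz^2 = f$ has a $\ka(t)$-point. Let $G$ act on $\ka(t)(C)$ fixing $y$ and $z$. By Theorem \ref{models}(ii), the field of invariants $\ka(s)(C)$ is the function field of a $G$-quotient of a $\ka$-rational conic bundle.

Let $\ka'$ be a finite extension of $\ka$ which is not Pythagorean. It contains a non-square of the form $u = c^2 + 1$. The conic $s^2 + 1 = ur^2$ has the $\ka'$-point $(c, 1)$, so it has infinitely many. Thus for any $n \geqslant 3$ there are distinct $s_1, \ldots, s_n \in \ka'$ with $d(s_i) \in u\,\ka'^{*2}$. Let $f$ be the product of their distinct minimal polynomials over $\ka$. Proposition \ref{picard}, applied over $\ka'$, gives $K_V^2 \leqslant 12 - n$ for every smooth projective model $V$ of $\ka(s)(C)$. We conclude by Lemma \ref{family}.

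(ii) We keep the notation of Lemma \ref{descent}, with $H = \CG_4$. By Lemma \ref{odd} we may assume that $K \ne K_0$. Let $K_1 = K_0(\sqrt{d})$ be the quadratic subextension of $K/K_0$. Then $K_0(C_0)(\sqrt{d})$ is the quadratic subextension of the cyclic quartic extension $\ka(X)/K_0(C_0)$. This forces $d$ to be a sum of two squares in $K_0(C_0)$ (see \cite[Theorem 1.2.4]{Ser92}). By Theorem \ref{witt} the class $(-1, d) \in \Br K_0$ equals $[C_0]$ or $0$.

If $(-1,d) = [C_0]$, then by \eqref{residue} this class has nontrivial residues only at the branch points of $K_1/K_0$. A double cover of $\Pro^1$ by $\Pro^1$ has two geometric branch points. So $\delta(C_0) \leqslant 2$, and Lemma \ref{descent} applies.

If $(-1,d) = 0$, then $d$ is a sum of two squares in $K_0$. When $K \ne K_1$, write the involution of $K/K_1$ as $t \mapsto a/t$. It is a square in $\PGL_2(\ka)$, so its determinant $-a$ is a square in $\ka$. Therefore $K = K_1(t - a/t)$, where
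$$
(t - a/t)^2 = (t + a/t)^2 - 4a
$$
is a sum of two squares in $K_1$. Thus $K/K_0$ is a tower of one or two quadratic extensions, each obtained by adjoining an element $\sqrt{1 + b^2}$.

Let $\partial_q[C_0] \ne 1$. The field $\ka(q)$ is Pythagorean and has a non-square, so it can be ordered by Lemma \ref{ordered}. Replacing $b$ by $1/b$ if necessary, we may assume that $b$ is regular at $q$. Then $1 + b(q)^2$ is a nonzero square, so $q$ splits in $K_1$ into two points with residue field $\ka(q)$. The same argument applies to these points in the second extension. Hence $q$ splits completely in $K$, and $X/H$ is $\ka$-rational by Lemma \ref{odd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
All the listed groups have even order, so Theorem \ref{main} applies at once unless $G \cong \CG_{2m}$ with $m \geqslant 2$. If $m \geqslant 3$, then $\ka$ contains $\xi_m \ne \pm 1$ and cannot be ordered. So $\ka$ is not Pythagorean by Lemma \ref{ordered}, and Theorem \ref{main} applies again. The case $m = 2$ is Proposition \ref{four}(i).
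\end{proof}

\begin{proof}[Proof of Corollary \ref{cremona}]
Each faithful action of $G$ on a $\ka$-rational surface gives a subgroup of $\operatorname{Bir} \Pro^2_{\ka}$, and conjugate subgroups have $\ka$-isomorphic fields of invariants. Finitely many conjugacy classes would give finitely many $\ka$-birational types of $G$-quotients, and hence a $\ka$-birationally bounded class.
\end{proof}

\end{document}
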